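# Equality of δ as the criterion for universality class independent fluctuations: the 2D Ising and 2D-XY models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Order parameter fluctuations of the critical 2D Ising model are compared with those of the 2D-XY model, both in a small field B\*(L) that keeps the ratio ξ/L fixed. We prove that each probability density function (PDF) is an explicit tempered stable law, up to an error exponentially small in L/ξ. This law depends on the model only through the exponent δ. The Ising model and the XY model at the Kosterlitz–Thouless point both have δ = 15, so their PDFs agree to all orders in ξ/L, although the universality classes differ. Models with different δ disagree at second order. For the XY model we take as input the zero-field scaling limit of the spin field, given at the transition in a recent preprint, and derive the estimates in a field from it.

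## 1. Introduction

Global quantities in many correlated systems fluctuate with a skewed PDF close to that of the 2D-XY model in the spin wave approximation [1]. Clusel, Fortin and Holdsworth [2] observed numerically that the 2D Ising model does so along a locus of fields B\*(L), where the correlation length ξ is a small fixed fraction of the size L. They proposed that fluctuations are largely independent of universality class when ξ/L is small. They later gave a perturbative account, in which the agreement is always approximate [3]. The XY model in a field was studied by spin wave theory in [4].

A separate line of work links the critical PDF to the exponent δ of the isotherm m ∼ h^{1/δ}. Hilfer and Wilding proposed stable laws for this purpose, and Bruce a form for the tail [5]. Later evidence is heuristic or numerical, and includes the XY model [6]. For the Ising model there are rigorous results on the tail and the density [7], and on the behaviour in a field [8–10]. We know of no theorem identifying the PDFs of two different universality classes.

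Three questions therefore arise. Can the Ising and XY distributions agree better than approximately? What part of the universality class does the PDF retain? How small is the remainder?

We show that the PDF retains δ, and that everything else is exponentially small in L/ξ. This is a form of weak universality in Suzuki's sense [11]. Most of the work concerns the XY model, where we prove that boundary effects decay exponentially on the scale ξ, uniformly as the field vanishes. For the Ising model the corresponding estimate is known.

## 2. Order parameter fluctuations in the 2D Ising and 2D-XY models

On the L×L torus the two Boltzmann weights are

$$\exp\Big(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+hM\Big),\quad M=\sum_x\sigma_x,$$

$$\exp\Big(\beta\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)+hM\Big),\quad M=\sum_x\cos\theta_x .$$

The Ising model is at its critical temperature. Put m_L(h) = ⟨M⟩/L² and m(h) = lim m_L(h). For fixed λ > 0, define the locus h = B\*(L) and the observable Y by

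$$L^2h\,m(h)=\lambda,\qquad Y=hM .$$

We shall see that λ is of order (L/ξ)².

For δ > 1 put α = 1 + 1/δ. Let p_{δ,λ} be the density with

$$\log\int e^{zy}p_{\delta,\lambda}(y)\,dy=\frac{\lambda}{\alpha}\big[(1+z)^{\alpha}-1\big],\qquad \operatorname{Re}z\ge-1. \tag{1}$$

It is an exponential tilt of the α-stable law with only negative jumps. Its mean is λ and its variance is λ/δ. Its skewness and kurtosis are

$$\gamma=-\frac{\delta-1}{\sqrt{\delta\lambda}},\qquad \kappa=3+\frac{2\delta-1}{\delta-1}\,\gamma^2. \tag{2}$$

We next state the input for the XY model. Let Q_n = [−n,n]² ∩ ℤ² and Q_n(x) = x + Q_n. Distances are in the sup norm, and radii are rounded down. In zero field, with θ = 0 on ∂Q_n, set a_n = ⟨cos θ_0⟩, a_0 = 1, and

$$\Phi_n(f)=\frac1{n^2a_n}\sum_xf(x/n)\,e^{i\theta_x}.$$

**Condition (S_η)**, for 0 < η < 2. For smooth f compactly supported in (−1,1)², the variables Φ_n(f) converge jointly, in law and with all moments, to V(f). The field V has two-point kernels

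$$\mathbb E\,V(z)\overline{V(w)}=b(z)b(w)e^{2\pi\eta G(z,w)},\qquad \mathbb E\,V(z)V(w)=b(z)b(w)e^{-2\pi\eta G(z,w)}.$$

Here b is positive and continuous, and G is the Dirichlet Green function of the square.

At the Kosterlitz–Thouless point, (S_{1/4}) follows from the main theorem of the preprint [12]. That theorem rests on its companion preprints, and we do not reprove it. Its normalization contains an extra lattice Green function factor, which converges locally uniformly to a smooth positive function. The factor can be absorbed into f, because all mixed moments of the e^{iθ_x} are nonnegative.

**Theorem 1.** *Consider the critical Ising model, with δ = 15, or an XY model satisfying (S_η), with δ = 4/η − 1. There are constants C, c, λ₀ > 0 such that the following holds for λ ≥ λ₀. Along B\*(L), the laws of Y are tight as L → ∞. Every subsequential limit has a density p satisfying*

$$\Big|\frac{p(y)}{p_{\delta,\lambda}(y)}-1\Big|\le Ce^{-c\sqrt\lambda}\quad\text{for all }y\ge\lambda/2,\qquad \int|p-p_{\delta,\lambda}|\le Ce^{-c\sqrt\lambda}.$$

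*All moments converge along the subsequence. The k-th cumulant of p differs from that of (1) by at most C_k e^{−c√λ}.*

**Corollary 2.** *Distances below are in total variation, between such limit laws.*

*(i) Given (S_{1/4}), the Ising law and the XY law with the same λ are within Ce^{−c/|γ|} of each other. Their densities agree to that relative accuracy at all y ≥ λ/2.*

*(ii) Two standardized limit laws with the same small skewness γ and different δ are at distance at least cγ². Each is at distance at least c|γ| from the standard Gaussian.*

No parameter is fitted in (i). The proof of the theorem uses three properties.

- **(P1)** m_L is analytic for Re h > 0, with Re m_L ≥ 0. For real h > 0, m_L(h) increases and m_L(h)/h decreases.
- **(P2)** m(wh)/m(h) → w^{1/δ} as h ↓ 0, for each w > 0.
- **(P3)** For small h and L²h m(h) ≥ C,

$$|m_L(h)-m(h)|\le C\,m(h)\exp\big(-c\sqrt{L^2h\,m(h)}\big).$$

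Property (P1) comes from the Lee–Yang theorem, valid for both models [13]. The partition function is even, of exponential type, and has only imaginary zeros ±iy_j. Hence L²m_L(h) = Σ_j 2h/(h² + y_j²).

Sections 3–5 establish (P2) and (P3). Throughout, C and c denote positive constants that may depend on the model.

## 3. Clusters in the 2D-XY model

Write c_x = cos θ_x and s_x = sin θ_x. Unless stated otherwise, fields h_x ∈ [0,∞] point along the angle 0. Fixed boundary spins act as fields on their neighbours. We use two classical inequalities.

- **(G1)** [14] For integer coefficients k_x, ⟨cos Σk_xθ_x⟩ is nonnegative and increases with the couplings and fields.
- **(G2)** [15] Suppose all fields have nonnegative components in an orthonormal frame. Spin components along the same axis are then positively correlated, and components along different axes negatively correlated.

Applying (G2) in the frame (c ± s)/√2 gives

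$$0\le\langle c_x;c_y\rangle\le\langle s_xs_y\rangle. \tag{3}$$

Define φ_x ∈ [0,π/2] by sin φ_x = |s_x|. Given φ, the signs of the s_x form an Ising model with couplings β|s_x||s_y|. Let ω be its Fortuin–Kasteleyn (FK) bond configuration.

Write P⁰_{Q,h} for the law of (φ,ω) in a box Q with boundary angle 0. Write P^⊥_{Q,h} for boundary angle π/2, in which case the boundary is wired. Then, respectively,

$$\langle s_xs_y\rangle=E^0\big[|s_x||s_y|;\,x\leftrightarrow y\big],\qquad \langle s_x\rangle=E^\perp\big[|s_x|;\,x\leftrightarrow\partial Q\big].$$

The monotonicity of this representation is due to Chayes and to Dubédat and Falconet; see also D'Alimonte and Lammers [16]. We include the argument with a field.

**Lemma 3.** *Both laws are positively associated and stochastically decreasing in h. Let Q′ ⊂ Q be a box. Condition on φ outside the interior of Q′, and on ω on the edges not touching that interior. The conditional law in Q′ lies stochastically between P⁰_{Q′,h} and P^⊥_{Q′,h}.*

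*Proof.* The density of φ is Z_s(sin φ) Z_c(cos φ), obtained by summing over the signs of s and of c. Each factor is a ferromagnetic Ising partition function with couplings βr_xr_y and fields proportional to r_x. Here r = sin φ in the first factor and r = cos φ in the second.

By Griffiths' inequalities, the logarithm of such a function has nonnegative mixed derivatives in r_x and r_y for x ≠ y. The same holds for r_x and any field or additional coupling. The density of φ therefore satisfies the FKG lattice condition. Raising h multiplies it by a decreasing function of φ.

Under the conditioning, Z_s becomes the partition function of Q′ with some boundary sites identified. Raising φ on ∂Q′, or identifying more sites, multiplies the density by an increasing function. Setting φ = π/2 on ∂Q′ and identifying all its sites gives P^⊥_{Q′,h}. Setting φ = 0 there and imposing an infinite field gives P⁰_{Q′,h}.

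Finally, given φ, the FK law is associated, and increases with φ and with the wiring. ∎

Removing the field and rotating by π/2 gives, under either law,

$$E\big[|s_x|;\,x\leftrightarrow\partial Q_r(x)\ \big|\ \text{outside of }Q_r(x)\big]\le a_r. \tag{4}$$

Use (4) in two boxes with disjoint interiors, enlarging Q with infinite fields if necessary. For boundary angle 0 and any field, this gives

$$\langle s_xs_y\rangle\le a^2_{\lfloor|x-y|/2\rfloor}. \tag{5}$$

From now on we assume (S_η).

**Lemma 4.** *The sequence a_n is regularly varying with index −η/2.*

*Proof.* Take a smooth compactly supported f ≥ 0 of integral one, and put f_ε = ε^{−2}f(·/ε). As ε → 0, for some I > 0,

$$\mathbb E|V(f_\varepsilon)|^2\sim I\varepsilon^{-\eta},\qquad \mathbb E\big(\operatorname{Im}V(f_\varepsilon)\big)^2\sim\tfrac12I\varepsilon^{-\eta}.$$

Fix an integer k. The sum D = Σ f_ε(x/n)e^{iθ_x} equals n²a_nΦ_n(f_ε) in Q_n, and n²a_{kn}Φ_{kn}(f_{ε/k}) in Q_{kn}.

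The smaller box is obtained from the larger by adding infinite fields. So ⟨|D|²⟩ is larger in Q_n, by (G1), while ⟨(Im D)²⟩ is smaller, by Lemma 3. Let n → ∞ and then ε → 0. The two inequalities give a_{kn}/a_n → k^{−η/2}. Since a_n is nonincreasing by (G1), this proves the lemma. ∎

Let W = (n²a_n)^{−1} Σ_{x∈Q_n} g_xc_x with 0 ≤ g_x ≤ 1. By (3), (5) and Lemma 4, and since η < 2, the variance of W is at most C for boundary angle 0 and any field. Integrating twice in the field gives, in zero field,

$$\langle e^{t(W-\langle W\rangle)}\rangle\le e^{Ct^2},\qquad t\ge0. \tag{6}$$

## 4. Correlation length at B\*(L)

For a small uniform field h define

$$\xi=\min\{n:\ hn^2a_n\ge1\}.$$

By Lemma 4, hξ²a_ξ → 1 as h ↓ 0. We show that clusters are substantial on the scale ξ, and then that they are exponentially unlikely to reach far beyond it.

Let ν be the increasing limit of P⁰_{Q_n,h} as n → ∞. It is associated and invariant under the symmetries of ℤ². Put r = 2⌊ξ/10⌋.

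**Lemma 5.** *For small h,*

$$\nu\big[|s_0|;\,0\leftrightarrow\partial Q_r\big]\ge c\,a_\xi,\qquad \nu\big(\text{an open circuit in }Q_r\setminus Q_{r/2}\text{ surrounds }0\big)\ge c.$$

*Proof.* Take nonzero test functions f, g ≥ 0 whose supports are at distance at least 1/2. Define the increasing variable

$$U=(\xi^2a_\xi)^{-2}\sum_{x,y}f(x/\xi)g(y/\xi)\,|s_x||s_y|\,\mathbf 1\{x\leftrightarrow y\text{ in }Q_\xi\}.$$

In Q_ξ with boundary angle 0, U is the conditional expectation of Im Φ_ξ(f) · Im Φ_ξ(g) given (φ,ω). The limiting covariance kernel of Im Φ is b(z)b(w) sinh(2πηG) > 0. Thus (S_η) gives EU ≥ c and EU² ≤ C in zero field.

Switching on the field tilts the law by e^W, with W = hΣ(c_x − ⟨c_x⟩). We have EW² ≤ C, and Ee^W ≤ C by (6). Cauchy–Schwarz gives a constant t for which E[U; W ≥ −t] ≥ c, and hence also P(U > 0, W ≥ −t) ≥ c. It follows that EU ≥ c and P(U > 0) ≥ c in the field h. Both bounds hold under ν by monotonicity.

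A connection from x to y contains arms to ∂Q_r(x) and ∂Q_r(y). By (4),

$$c\le\nu[U]\le C\,a_\xi^{-2}\,a_r\,\nu\big[|s_0|;\,0\leftrightarrow\partial Q_r\big].$$

Since a_r ≤ Ca_ξ, the first bound follows.

On {U > 0} there is an open path of diameter at least ξ/2 in Q_ξ. It crosses, in the short direction, one of a bounded number of rectangles of width about ξ/100 and fixed aspect ratio. Such a crossing therefore has ν-probability at least c.

We now use the theorem of Köhler-Schindler and Tassion [17]. For any symmetric, translation invariant, associated bond measure on ℤ², it bounds the long crossing probability of a rectangle below by a positive function of the short one. That function depends only on the aspect ratio. Four long crossings, combined by association, give the circuit. ∎

The next bound uses a Mermin–Wagner rotation in the two-sided form of Pfister [18]. Rotations and sign clusters are also combined in recent proofs of exponential decay for O(N) models with N ≥ 3 [19].

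**Lemma 6.** *Take Q_R with boundary angle π/2, field h on Q_{R/2}, and no field elsewhere. Then, for R ≥ 8,*

$$h\sum_{x\in Q_{R/2}}\langle s_x\rangle\le C .$$

*Proof.* Let F(ϑ) be the logarithm of the partition function with boundary angle ϑ. Choose g equal to 0 on Q_{R/2}, equal to 1 on ∂Q_R, and linear in |x| in between. Then Σ(∇g)² ≤ C.

The changes of variables θ → θ ± tg move the boundary angle by ±t and leave the field term unchanged. Use Jensen's inequality and the bound cos(u+v) + cos(u−v) − 2cos u ≥ −v². This gives

$$F(\vartheta+t)+F(\vartheta-t)-2F(\vartheta)\ge-\beta t^2\sum(\nabla g)^2 .$$

So F″ ≥ −C. Since F is 2π-periodic, |F′| ≤ 2πC. Rotating all spins together shows that F′(ϑ) = −hΣ⟨s_x⟩. Take ϑ = π/2. ∎

**Proposition 7.** *For small h and R ≥ ξ, under P^⊥_{Q_R,h},*

$$\langle s_0\rangle\le C\,a_\xi\,e^{-cR/\xi}.$$

*Proof.* First let R ≥ 10ξ, and let P be the law in Lemma 6. By Lemma 3 it dominates both P^⊥_{Q_R,h} and the restriction of ν.

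Fix x ∈ Q_{R/2} and consider three increasing events:

- an arm from x to ∂Q_r(x);
- a circuit around x in Q_r(x) \ Q_{r/2}(x);
- a connection from Q_{r/2}(x) to ∂Q_R.

Together they connect x to ∂Q_R. Association and Lemma 5 give

$$\langle s_x\rangle\ge c\,a_\xi\,P\big(Q_{r/2}(x)\leftrightarrow\partial Q_R\big).$$

If Q_{R/4} ↔ ∂Q_R, the third event holds for at least cRξ sites x ∈ Q_{R/2}. Summing over x and using Lemma 6,

$$C\ge c\,h\,a_\xi\,R\,\xi\;P(Q_{R/4}\leftrightarrow\partial Q_R).$$

As hξ²a_ξ ≥ 1, we obtain

$$P^\perp_{Q_R,h}(Q_{R/4}\leftrightarrow\partial Q_R)\le C\xi/R. \tag{7}$$

Choose R₀ = 4Kξ, with K a fixed integer for which (7) is at most ε. Tile the plane by translates of Q_{R₀/4}. Call a tile bad if it is connected to the boundary of the concentric box of radius R₀. By Lemma 3 and (7), any j tiles whose large boxes are disjoint and lie in Q_R are all bad with probability at most ε^j.

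For R ≥ CR₀, a connection from Q_ξ to ∂Q_R produces a self-avoiding chain of ℓ ≥ cR/R₀ bad tiles. The chain starts near the origin and has its large boxes in Q_R. There are at most C^ℓ such chains, and in each a fixed fraction of the large boxes can be chosen disjoint. For ε small enough,

$$P^\perp_{Q_R,h}(Q_\xi\leftrightarrow\partial Q_R)\le Ce^{-cR/\xi}.$$

Increasing C extends this to all R ≥ ξ. Conditioning on the outside of Q_ξ and using (4) supplies the factor a_ξ. ∎

## 5. Boundary conditions and magnetic field

Proposition 7 concerns the component transverse to the field. It also controls the order parameter.

Let m⁺_R be ⟨c_0⟩ in Q_R with field h and boundary angle 0. Let m^f_R be the same quantity with the boundary bonds deleted.

**Proposition 8.** *For small h and R ≥ ξ,*

$$0\le m_R^+-m_R^{\rm f}\le C\,a_\xi\,e^{-cR/\xi}.$$

*Proof.* Use the frame A = (c+s)/√2, B = (c−s)/√2. Replace each boundary bond by a field with components (u,v) ≥ 0 in this frame, and write H(u,v) = ⟨A_0⟩.

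By (G2), H increases in u and decreases in v. The reflection s → −s exchanges the two axes. Hence

$$m_R^{\rm f}=\sqrt2\,H(0,0),\qquad m_R^+=\sqrt2\,H(\beta/\sqrt2,\beta/\sqrt2),$$

and H(0,β) is the mean of B_0 for the boundary field (β,0). Therefore

$$m_R^+-m_R^{\rm f}\le\sqrt2\,\big[H(\beta,0)-H(0,\beta)\big]=2\langle s_0\rangle_{(\beta,0)} .$$

The boundary field (β,0) describes boundary spins at angle π/4. By (G2) in the frame (c,s), turning them to π/2 increases ⟨s_0⟩. Now apply Proposition 7. ∎

**Proof of (P3) for the XY model.** By (G1), m_L(h) lies between m^f_R and m⁺_R when 2R+1 ≤ L. So does m(h).

Integrating (3) and (5) over the field gives

$$m(h)\le m_\xi^+\le a_\xi+h\sum_{y\in Q_\xi}a^2_{\lfloor|y|/2\rfloor}\le Ca_\xi .$$

In the other direction, m⁺_{Kξ} ≥ a_{Kξ}, so

$$m(h)\ge a_{K\xi}-Ca_\xi e^{-cK}\ge c\,a_\xi$$

for a large fixed K and small h, by Lemma 4. Thus m(h) ≍ a_ξ and L²h m(h) ≍ (L/ξ)². Proposition 8 now gives (P3).

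**Proof of (P2) for the XY model.** Fix u > 0 and put h_n = u/(n²a_n), so that ξ(h_n) ≍ n. We first show that m(h_n)/a_n converges.

Take a test function 0 ≤ g ≤ 1 equal to 1 on [−1/2,1/2]². Take f ≥ 0 of integral one, supported in [−1/4,1/4]². Let N = Kn, with K a large integer. Consider Q_N with boundary angle 0 and field h_n g(x/N).

By (G1), ⟨c_x⟩ lies between m^f_{N/4} and m⁺_{N/4} whenever f(x/N) ≠ 0. Proposition 8 gives

$$\frac{a_N}{a_n}\,\langle\operatorname{Re}\Phi_N(f)\rangle=(1+o(1))\frac{m(h_n)}{a_n}+O(e^{-cK}),$$

with constants independent of K.

The mean on the left is a zero-field mean tilted by exp(u_N Re Φ_N(g)), where u_N = h_nN²a_N → uK^{2−η/2}. It converges by (S_η), with uniform integrability supplied by (6). The upper and lower limits of m(h_n)/a_n therefore differ by O(e^{−cK}). Letting K → ∞ yields a limit Ψ(u) ∈ (0,∞).

The monotonicity in (P1) makes the convergence locally uniform and Ψ continuous. Replacing n by kn gives

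$$\Psi(k^{2-\eta/2}u)=k^{\eta/2}\,\Psi(u)$$

for all positive integers k, and so for all real k > 0. Hence Ψ(u) = Ψ(1)u^{η/(4−η)}. Taking n = ξ(h) proves (P2) with δ = 4/η − 1.

**The Ising model.** Camia, Jiang and Newman proved that m(h)/h^{1/15} has a positive finite limit [9, Theorem 4]. This gives (P2).

For (P3) we use the ratio mixing estimate of [10], a strengthening of the exponential decay of [8]. For small h and any two boundary conditions on Q_{2k}, the laws of the spins in Q_k have a density ratio within C exp(−ckh^{8/15}) of one.

Let k ≥ ℓ = ⌊h^{−8/15}⌋. Given the spins on ∂Q_k, the mean of σ_0 has modulus at most

$$\langle\sigma_0\rangle^+_{Q_\ell,h}\le\langle\sigma_0\rangle^+_{Q_\ell,0}+h\sum_{y\in Q_\ell}\langle\sigma_0\sigma_y\rangle_{\mathbb Z^2,0}\le C(\ell^{-1/8}+h\ell^{7/4})\le Ch^{1/15}.$$

Here we used the GHS inequality and the critical one- and two-point bounds. Inside Q_{2k}, the torus and the plane are both mixtures of boundary conditions. Taking k ≈ L/5 proves (P3).

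## 6. Form of the distribution

We now prove Theorem 1, using only (P1)–(P3).

Along B\*(L), put μ_L(w) = L²h m_L(hw) for Re w > 0. Then

$$\langle e^{(w-1)Y}\rangle=\exp\int_1^w\mu_L .$$

We have Re μ_L ≥ 0, and μ_L(1) is bounded, so the μ_L form a normal family. Along a subsequence they converge to some μ. Then Y converges, with all moments, to a law with Laplace transform Z(w) = exp ∫₁^w μ. This proves tightness, and every limit law arises in this way.

Let Z₀(w) = exp[λ(w^α − 1)/α] be the corresponding function for (1). Put E(w) = μ(w) − λw^{1/δ}. For λ large and real w ≥ 2^{−δ−1}, (P2) and (P3) give

$$|E(w)|\le C\lambda|w|^{1/\delta}\exp\big(-c\sqrt{\lambda|w|^{\alpha}}\big). \tag{8}$$

**Extension to a sector.** Fix angles π/(2α) < ϑ₀ < ϑ₁ < π/2. For ρ ≥ 2^{−δ} consider the region

$$\rho/2<|w|<2\rho,\qquad 0<\arg w<\vartheta_1 .$$

The function μ has nonnegative real part and is real on the axis. The Schwarz lemma therefore gives |μ| ≤ Cμ(ρ) in this region, and so |E| ≤ Cλρ^{1/δ}.

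On the real side of the region we have (8). Seen from |w| = ρ with 0 < arg w ≤ ϑ₀, that side has harmonic measure bounded below, independently of ρ. The two-constants theorem and reflection extend (8), with new constants, to

$$\Sigma=\{w:\ |w|\ge2^{-\delta},\ |\arg w|\le\vartheta_0\}.$$

Integrating E along the real axis and then along an arc yields

$$\log Z(w)=\log Z_0(w)+O(e^{-c\sqrt\lambda})\qquad\text{uniformly on }\Sigma. \tag{9}$$

Cauchy's estimates at w = 1 give the statement about cumulants.

**High frequencies.** Since Re μ ≥ 0, the modulus |Z(v+it)| increases with v. The same holds for Z₀.

Let v ≥ 2^{−δ} and |t| > v tan ϑ₀. Move horizontally from v + it to the ray arg w = ±ϑ₀. There Re w^α = |w|^α cos(αϑ₀) is negative. By (9),

$$|Z(v+it)|+|Z_0(v+it)|\le C\exp\big(-\lambda/\alpha-c\lambda|t|^{\alpha}\big). \tag{10}$$

**Inversion.** By (10) the limit law has the continuous density

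$$p(y)=\frac1{2\pi}\int Z(v+it)\,e^{-(v+it-1)y}\,dt .$$

For y ≥ λ/2 choose v = (y/λ)^δ. Put λ′ = λv^α, which is at least cλ, and substitute t = vτ. With J = (v/2π) Z₀(v) e^{−(v−1)y},

$$p_{\delta,\lambda}(y)=J\int e^{\lambda'k(\tau)}\,d\tau,\qquad k(\tau)=\frac{(1+i\tau)^\alpha-1}{\alpha}-i\tau .$$

Near zero, k(τ) = −τ²/(2δ) + O(|τ|³). Also (Re k)′ = −Im(1+iτ)^{1/δ}, so Re k ≤ −c min(τ², |τ|^α). For large λ′, both the integral and the integral of its modulus are therefore of order λ′^{−1/2}.

Use (9) for |τ| ≤ tan ϑ₀ and (10) elsewhere. This gives

$$|p(y)-p_{\delta,\lambda}(y)|\le CJ\big(\lambda'^{-1/2}e^{-c\sqrt\lambda}+e^{-\lambda'/\alpha}\big),$$

which proves the relative bound.

Chernoff's inequality shows that (1) gives mass at most e^{−cλ} to {y < λ/2}. Both densities integrate to one, so the L¹ bound follows. ∎

## 7. Dependence on universality class

**Proof of Corollary 2.** For η = 1/4 we have δ = 15. Part (i) follows from Theorem 1, since √λ is a constant multiple of 1/|γ| by (2).

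For (ii), expand (9) about w = 1. The logarithm of the standardized characteristic function, at argument 1, equals

$$-\frac12-\frac{i\gamma}6+\frac{\gamma^2}{24}\Big(2+\frac1{\delta-1}\Big)+O(|\gamma|^3).$$

The characteristic functions of two laws differ by at most twice their total variation distance. The γ² term then separates different values of δ, and the γ term separates each law from the Gaussian. ∎

The dependence on δ is weak. For k ≥ 3, the standardized cumulants of (1) are

$$(-1)^k|\gamma|^{k-2}\prod_{j=1}^{k-2}\frac{j\delta-1}{\delta-1}.$$

As δ → ∞ they tend to (−1)^k (k−2)! |γ|^{k−2}. To leading order in γ, these are the cumulants of the logarithm of a gamma variable. That is the generalized Gumbel law, commonly used to fit such data [1].

For example, (κ−3)/γ² equals 29/14 when δ = 15, against 2 in the Gumbel limit. The size of δ thus accounts for the quality of Gumbel fits at small skewness.

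For (1), the ratio of standard deviation to mean is |γ|/(δ−1). A large δ therefore allows a pronounced skewness with small relative fluctuations, which is the situation emphasized in [2].

## 8. Conclusion

The criterion proposed in [2], that ξ/L be small, takes a precise form along B\*(L). For the models of Theorem 1, the PDF is determined by λ and δ up to an error exp(−cL/ξ). Two of them agree to all orders in ξ/L when their exponents δ are equal, and differ at second order otherwise. The Ising model and the XY model at the Kosterlitz–Thouless point are a pair from different universality classes with the same δ.

The result has three limits.

- The statement at the Kosterlitz–Thouless point depends on [12]. The implication from (S_η) to Theorem 1 does not.
- Both models are placed in a field, with periodic boundaries. We do not claim equality with the zero-field spin wave PDF of [1], and we do not treat the locus of temperatures T\*(L).
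- The constants are not explicit. The value |γ| = 0.89 used in [2] corresponds to λ ≈ 16.5, but the theorem does not certify a numerical accuracy at that value.

The argument of Section 6 makes no use of planarity. It would apply in three dimensions, with L³ in place of L² and the corresponding error term, once (P2) and (P3) are available there.
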